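\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mh}{\widehat m}
\newcommand{\mt}{\widetilde m}
\newcommand{\kh}{\widehat k}
\newcommand{\gh}{\widehat g}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Inference in Nonparametric Series Estimation after Cross-Validation:
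Conventional Critical Values Are Asymptotically Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of terms in a series regression is commonly chosen by cross-validation, and
inference then proceeds on the same data as if that number had been fixed in advance. This paper
shows that the selection step needs no correction. Normal critical values for confidence
intervals, and single-model bootstrap critical values for confidence bands, are asymptotically
exact at the selected specification. For tensor-product splines they are also exact
conditionally on the selected specification, and the conventional interval has nominal coverage
if and only if its bias is negligible. The errors may be heteroskedastic and non-Gaussian, the
candidates need not be nested, and the selected specification need not concentrate. The bias at
the selected specification may reach almost $\sqrt K$ standard errors, where $K$ is the number
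of terms, and this exponent is sharp. As consequences, cross-validation followed by robust bias
correction gives asymptotically exact intervals and bands, and cross-validation followed by
undersmoothing does so adaptively over self-similar classes.

\medskip
\textit{Keywords:} Nonparametric series regression, Cross-validation, Post-selection inference,
Robust bias correction, Undersmoothing, Uniform confidence bands.

\textit{JEL classification:} C12, C14.
\end{abstract}

\section{Introduction}

Suppose that a random sample $\{y_i,x_i\}_{i=1}^n$ obeys the regression model
\begin{equation}\label{model}
y_i=g_0(x_i)+\eps_i,\qquad E(\eps_i\mid x_i)=0,
\end{equation}
with scalar $y_i$ and $x_i\in\cX\subset\mathbb R^d$, and that $g_0$ is estimated by least squares
on $K$ basis functions. The standard distribution theory treats $K$ as nonrandom. In
applications it comes from a search, most often cross-validation, possibly followed by adding
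terms or raising the order of the basis. Two things can then invalidate a confidence interval.
One is approximation bias. The other is the selection effect: the errors that determine the
estimate have also determined $K$, so the $t$-statistic need not be normal even after its bias
is removed.

Kang (2021) deals with the selection effect by taking critical values from the maximum of the
$t$-statistics over all candidates. This protects against every selection rule at the price of
wider intervals. In his labor supply application, $1.96$ becomes $2.50$. He points out that the
validity of the conventional interval at a cross-validated $K$ is unclear even when bias is
negligible. He also leaves open the coverage of bias-corrected intervals and bands after
cross-validation, and inference over a candidate set built from the cross-validated choice.

This paper addresses all three questions by showing that cross-validation has no selection
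effect in large samples. Let $\kh$ be the specification chosen by cross-validation, or one
obtained from it by a fixed rule such as undersmoothing. Let $\gh(\kh,x)$ be the estimate and
$\se(\kh,x)$ its usual robust standard error. Under regularity conditions, and when the bias of
$\gh(\kh,x)$ is negligible, we prove that
\begin{equation}\label{intro1}
P\big(g_0(x)\in[\gh(\kh,x)\pm z_{1-\alpha/2}\,\se(\kh,x)]\big)=1-\alpha+o(1)
\end{equation}
at every $x$, and that
\begin{equation}\label{intro2}
P\big(g_0(x)\in[\gh(\kh,x)\pm\widehat c_{1-\alpha}\,\se(\kh,x)],\ x\in\cX\big)=1-\alpha+o(1),
\end{equation}
where $\widehat c_{1-\alpha}$ is the bootstrap critical value computed from the specification
$\kh$ alone. When the bias is not negligible, the same statements hold for the pseudo-true
function, and the coverage error is polynomially small in $n$ apart from the probability that a
weak bias condition fails. We verify the conditions on the basis for tensor-product splines,
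additive splines and trigonometric series, with a separate number of terms in each coordinate
and up to $n^{1-\delta}$ terms in total. For tensor-product splines we also cover $V$-fold
cross-validation and obtain an exact formula for coverage in the presence of bias.

The argument compares two scales. The cross-validation sums of squares of two substantially
different specifications differ by a random amount of order at least $\sqrt K$. The errors that
drive the $t$-statistic at a point move these sums by an amount of order one. We introduce a
randomized selection rule whose noise level lies between the two scales. It is too noisy to
depend on the $t$-statistics and too precise to disagree materially with cross-validation.
The randomized rule appears only in the proof.

Distribution theory for nonrandom $K$ is developed in Newey (1997), Huang (2003), Belloni,
Chernozhukov, Chetverikov, and Kato (2015), and Chen and Christensen (2015). Cattaneo, Farrell,
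and Feng (2020) develop robust bias correction for partitions that are nonrandom or chosen on a
separate sample. Li (1987) and Andrews (1991) show that cross-validation is optimal for
estimation, and Eastwood and Gallant (1991) construct particular truncation rules that preserve
normality. For kernel estimators, normality at a cross-validated bandwidth can be deduced from
the convergence of its ratio to the optimal bandwidth (Li and Racine (2004)). That route needs
a well-defined optimum, and it is closed for splines, where adding one knot moves the others by
a sizable fraction of a cell. Armstrong and Koles\'ar (2018) give the kernel counterpart of
Kang's correction.

The adaptive bands of Gin\'e and Nickl (2010), Chernozhukov, Chetverikov, and Kato (2014), and
Chen, Christensen, and Kankanala (2025) use Lepski-type rules. They handle selection by
splitting the sample or by enlarging the critical value. In parametric models selection
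generally distorts inference (Leeb and P\"otscher (2005)); D{\ae}hlen, Hjort, and Hob{\ae}k Haff
(2026) describe the effect of cross-validated tuning in that setting. Loftus (2015) corrects for
cross-validation in Gaussian models by conditioning on the selection event. Zhao, Witten, and
Shojaie (2021) justify uncorrected intervals after the lasso by showing that the selected model
is asymptotically nonrandom. Here the selected model may remain random.

Several ingredients of the proof are borrowed. The randomized rule is the exponential mechanism
of McSherry and Talwar (2007), and the use of randomized selection to obtain valid inference is
due to Dwork et al.\ (2015) and Zrnic and Jordan (2023). The smoothing of maxima follows
Chatterjee (2005) and Chernozhukov, Chetverikov, and Kato (2013), with a randomized replacement
scheme similar to that of Deng and Zhang (2020). Our bound on near-ties is a quantitative
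relative of the uniqueness lemma of Kim and Pollard (1990); see Chatterjee and Ray (2024) for
stability results in other random optimization problems.

Section~\ref{sec:setup} defines the estimator and the selection rule. Sections~\ref{sec:point}
and~\ref{sec:unif} treat pointwise and uniform inference. Section~\ref{sec:ext} applies the
results to undersmoothing and bias correction, and Section~\ref{sec:concl} concludes. All proofs
are in Appendix~\ref{sec:proofs}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm,
and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the $\ell_1$ and supremum norms. The norms
$\|\cdot\|_{L^p}$ refer to Lebesgue measure. The constants $c,C>0$, and those implicit in
$\lesssim$, $\asymp$ and $O(\cdot)$, may change from line to line. They depend only on the
constants in the assumptions, and not otherwise on $g_0$. An event holds \emph{with overwhelming
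probability} (w.o.p.) if its complement has probability $O(n^{-q})$ for every $q$. The standard
normal distribution function is $\Phi$.

\section{Setup}\label{sec:setup}

Probabilities are conditional on $X=(x_1,\dots,x_n)$, except in statements about random designs.
A \emph{specification} $k$ is a linear space $S_k$ of functions, with dimension $K_k$, basis
vector $P(k,x)$ and $n\times K_k$ regressor matrix $P^k$. Let $\Pi_k$ be the orthogonal
projection onto the columns of $P^k$. With $Y=(y_1,\dots,y_n)'$, the estimator and residuals are
\[
\gh(k,x)=w(k,x)'Y,\qquad w(k,x)=P^k(P^{k\prime}P^k)^{-1}P(k,x),\qquad
\widehat\eps_k=(I-\Pi_k)Y .
\]
Put $\sigma_i^2=E\eps_i^2$. The standard deviation and the standard error are given by
\[
\sd(k,x)^2=\sum_i w_i(k,x)^2\sigma_i^2,\qquad
\se(k,x)^2=\sum_i w_i(k,x)^2\widehat\eps_{ki}^{\,2}.
\]
Let $g=(g_0(x_1),\dots,g_0(x_n))'$ and $r_k=(I-\Pi_k)g$. The pseudo-true value is
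$g(k,x)=w(k,x)'g$. Then
\begin{equation}\label{decomp}
\frac{\gh(k,x)-g_0(x)}{\sd(k,x)}=a(k,x)'\eps+\nu(k,x),\qquad
a(k,x)=\frac{w(k,x)}{\sd(k,x)},\quad \nu(k,x)=\frac{g(k,x)-g_0(x)}{\sd(k,x)} .
\end{equation}

Let $\cM$ be the set of candidate specifications, and fix $\delta\in(0,1/2]$ and $C_0<\infty$.
The leave-one-out criterion is
\[
\CV(m)=\sum_{i=1}^n\frac{\widehat\eps_{mi}^{\,2}}{(1-\Pi_{m,ii})^2}.
\]
The \emph{selected specification} $\mh\in\cM$ is any function of the data such that
\begin{equation}\label{select}
\CV(\mh)\le\min_{m\in\cM}\CV(m)+K_{\mh}^{1/2-\delta}.
\end{equation}
The exact minimizer is the leading case, but \eqref{select} also lets the researcher choose
among near-minimizers after looking at the estimates.

A \emph{reporting rule} $\varphi$ assigns to each $m\in\cM$ a nonempty set $\varphi(m)$ of
specifications, without using $Y$. Intervals are reported for $k\in\varphi(\mh)$ and for $x$ in
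a set $\cX_0\subset\cX$. Thus $\varphi(m)=\{m\}$ reports the cross-validated fit, a finer
partition gives undersmoothing, and a spline of higher order gives bias correction. The
objects $\cM$, $\varphi$, $\cX_0$ and $g_0$ may all depend on $n$.

\begin{assumption}[Set of specifications]\label{as:set}
There are at most $n^{C_0}$ specifications in $\cM\cup\bigcup_m\varphi(m)$. For each of them,
$P^k$ has full column rank, $K_k\le n^{1-\delta}$, and $\max_i\Pi_{k,ii}\le C_0K_k/n$.
\end{assumption}

\section{Pointwise Inference}\label{sec:point}

We state the regularity conditions for general $\varphi$ and $\cX_0$, since they also serve in
Section~\ref{sec:unif}. Let $\cA_m=\{a(k,x):k\in\varphi(m),\,x\in\cX_0\}$, and let $d_H$ be the
Hausdorff distance in $\mathbb R^n$.

\begin{assumption}[Regularity conditions: errors]\label{as:err}
The $\eps_i$ are independent with mean zero, $\sigma_i^2\ge1/C_0$, and $E|\eps_i|^q\le C_q<\infty$
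for every $q\ge1$.
\end{assumption}

\begin{assumption}[Regularity conditions: weights]\label{as:w}
There is $\lambda\in[\delta,1/2]$ such that, for all $m,m'\in\cM$ with $K_m,K_{m'}\ge n^\delta$:
\begin{enumerate}
\item[(i)] for $k\in\varphi(m)$, $w(k,x)\ne0$ on $\cX_0$, and $\{a(k,x):x\in\cX_0\}$ has an
$n^{-2}$-dense subset with at most $n^{C_0}$ points;
\item[(ii)] $\|a\|_1\le C_0\sqrt n\,K_m^{-\lambda}$ for all $a\in\cA_m$;
\item[(iii)] $d_H(\cA_m,\cA_{m'})\le C_0\big(K_m^{-1/2}\|\Pi_m-\Pi_{m'}\|_F+n^{-\delta}\big)$.
\end{enumerate}
\end{assumption}

Since $\|a\|\asymp1$, we always have $\|a\|_1\lesssim\sqrt n$. Condition (ii) asks for a
polynomial improvement, which says that the estimator is somewhat local. Condition (iii) says
that candidates with nearly the same projection lead to nearly the same reported weights. It
excludes pretesting a single basis function concentrated at $x$. We call $\cM$ \emph{separated}
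if $\|\Pi_m-\Pi_{m'}\|_F^2\ge c_0K_m$ for a constant $c_0>0$ and all $m\ne m'$. In that case (iii)
holds for every reporting rule.

In the following examples a candidate is indexed by $J=(J_1,\dots,J_d)\in\mathbb N^d$. Splines
have order $s_0\ge1$ (degree $s_0-1$) and simple knots at the multiples of $1/J_l$ in coordinate
$l$. Trigonometric series have frequencies up to $J_l$ in coordinate $l$.

\begin{proposition}\label{prop:bases}
Let the $x_i$ be i.i.d.\ on $[0,1]^d$ with a density $f$ bounded above and away from zero, let
$\cX_0\subset[0,1]^d$, and let all specifications have at most $n^{1-\delta}$ terms. Then
Assumptions~\ref{as:set} and~\ref{as:w} hold w.o.p.\ in each of the following cases.
\begin{enumerate}
\item[(a)] The candidates are tensor-product splines of order $s_0$, and each $k\in\varphi(m)$ is
a tensor-product spline space of bounded order with $K_k\ge K_m$. Here $\lambda=1/2$ and $\cM$ is
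separated.
\item[(b)] The candidates are additive splines of order $s_0$ with $K_m\ge n^\delta$.
\item[(c)] The candidates are trigonometric series with $\min_lJ_l\ge n^\delta$, and $f$ is
Lipschitz on the torus.
\end{enumerate}
In (b) and (c), $\varphi(J)=\{\ell_nJ\}$ for an integer $\ell_n\ge1$, and the assumptions hold
with $(\delta/6,\delta/3)$ in place of $(\delta,\lambda)$.
\end{proposition}

No smoothness is imposed on $g_0$. It enters through the root mean square bias and the maximal
bias at the design points, each in units of the typical standard error $\sqrt{K_m/n}$:
\[
B_2(m)=\|r_m\|/\sqrt{K_m},\qquad B_\infty(m)=\sqrt{n/K_m}\,\|r_m\|_\infty .
\]
Let $\cG$ be the set of $m\in\cM$ such that
\begin{equation}\label{good}
K_m\ge n^\delta,\qquad B_2(m)\le K_m^{\delta/20},\qquad B_\infty(m)\le K_m^{\lambda-\delta},\qquad
\max_{k\in\varphi(m)}\|r_k\|_\infty\le n^{-\delta/4}.
\end{equation}
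The last condition serves only to make the standard errors consistent. The two middle
conditions are much weaker than undersmoothing, which would require $B_\infty(m)\to0$. Our error
bounds are in terms of
\[
\gamma_n=n^{-c}+P(\mh\notin\cG),
\]
where $c>0$ depends only on $\delta$. So \eqref{good} is needed only at the selected
specification, and the other candidates may be arbitrarily small or biased.

\begin{theorem}\label{thm:point}
Suppose that Assumptions~\ref{as:set}, \ref{as:err} and~\ref{as:w} hold, that $\cX_0=\{x\}$, and
that each $\varphi(m)$ has one element. Write $\varphi(\mh)=\{\kh\}$ and $\widehat\nu=\nu(\kh,x)$.
Then
\begin{equation}\label{normal}
\sup_{u\in\mathbb R}\Big|P\Big(\frac{\gh(\kh,x)-g(\kh,x)}{\se(\kh,x)}\le u\Big)-\Phi(u)\Big|
\le C\gamma_n .
\end{equation}
In particular, \eqref{intro1} holds if $\gamma_n\to0$ and $\widehat\nu=o_p(1)$. If $\cM$ is
separated, then with $z=z_{1-\alpha/2}$,
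\begin{equation}\label{formula}
P\big(g_0(x)\in[\gh(\kh,x)\pm z\,\se(\kh,x)]\big)
=E\big[\Phi(z-\widehat\nu)-\Phi(-z-\widehat\nu)\big]+O(\gamma_n).
\end{equation}
Hence, for separated $\cM$ with $\gamma_n\to0$, \eqref{intro1} holds if and only if
$\widehat\nu=o_p(1)$.
\end{theorem}

The right side of \eqref{formula} is the coverage that would result if $\mh$ were computed from
an independent copy of the errors. Cross-validation on the full sample therefore behaves like
selection on a second sample.

For tensor-product splines, \eqref{good} allows a maximal bias of $K^{1/2-\delta}$ standard
errors. A selection effect does appear at $K^{1/2}$.

\begin{theorem}\label{thm:sharp}
There is a sequence of models that satisfies the hypotheses of Theorem~\ref{thm:point} for every
$\delta<1/3$, with $\lambda=1/2$, separated $\cM$ and $\varphi(m)=\{m\}$, and has the following
properties. Every candidate satisfies \eqref{good} with its third condition replaced by
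$B_\infty(m)\le K_m^{1/2}$. For the minimizer $\mh$ of $\CV$ and every $\alpha\in(0,1)$,
\[
\lim P\big(g(\mh,x)\in[\gh(\mh,x)\pm z_{1-\alpha/2}\,\se(\mh,x)]\big)<1-\alpha .
\]
\end{theorem}

\begin{remark}[Other selection rules]
Theorem~\ref{thm:point} relies on the criterion being global. It does not cover a rule that
examines the estimates at $x$ over the whole candidate set, such as Lepski's rule or a search
for significance. The critical values of Kang (2021) remain appropriate for such rules.
\end{remark}

\section{Uniform Inference}\label{sec:unif}

Now let $\cX_0$ and $\varphi$ be general. Let $e_1,\dots,e_n$ be i.i.d.\ standard normal and
independent of the data. Define
\[
\widehat T(m)=\sup_{k\in\varphi(m),\,x\in\cX_0}\frac{|\gh(k,x)-g(k,x)|}{\se(k,x)},\qquad
\widehat T^e(m)=\sup_{k\in\varphi(m),\,x\in\cX_0}
\frac{|\sum_iw_i(k,x)\widehat\eps_{ki}e_i|}{\se(k,x)} .
\]
Let $\widehat c_{1-\alpha}(m)$ be the $1-\alpha$ quantile of $\widehat T^e(m)$ given the data. The
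reported band is
\begin{equation}\label{band}
[\gh(k,x)\pm\widehat c_{1-\alpha}(\mh)\,\se(k,x)],\qquad k\in\varphi(\mh),\ x\in\cX_0 .
\end{equation}
The bootstrap holds $\mh$ fixed. It neither repeats the selection nor maximizes over $\cM$.

\begin{theorem}\label{thm:unif}
Suppose that Assumptions~\ref{as:set}, \ref{as:err} and~\ref{as:w} hold. Then, for all
$\alpha\in(0,1)$,
\begin{equation}\label{unif}
\big|P\big(\widehat T(\mh)\le\widehat c_{1-\alpha}(\mh)\big)-(1-\alpha)\big|\le C\gamma_n .
\end{equation}
If $\cM$ is separated, coverage also holds conditionally on the selected specification:
\begin{equation}\label{cond}
\sum_{m\in\cM}P(\mh=m)\,\big|P\big(\widehat T(m)\le\widehat c_{1-\alpha}(m)\mid\mh=m\big)
-(1-\alpha)\big|\le C\gamma_n .
\end{equation}
Whether or not $\cM$ is separated, if $\gamma_n\to0$ and
$\sup_{k\in\varphi(\mh),x\in\cX_0}|\nu(k,x)|=o_p(1/\sqrt{\log n})$, then all the intervals in
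\eqref{band} contain $g_0(x)$ simultaneously with probability $1-\alpha+o(1)$.
\end{theorem}

When $\varphi(m)$ has one element, the last statement is \eqref{intro2}. When $\varphi(m)$ is a
range of specifications above $m$, it justifies sup-$t$ inference over a candidate set built
from the cross-validated choice, as proposed in Remark 2.1 of Kang (2021). Any further choice
within that set then has asymptotic coverage at least $1-\alpha$.

For $V$-fold cross-validation, fix $V\ge2$ and divide the sample, independently of the data,
into $V$ folds whose sizes differ by at most one. The criterion is the sum of squared errors
when each fold is predicted from the others.

\begin{proposition}\label{prop:vfold}
In case (a) of Proposition~\ref{prop:bases}, w.o.p.\ in $X$, Theorems~\ref{thm:point}
and~\ref{thm:unif} remain true when $\CV$ in \eqref{select} is the $V$-fold criterion.
\end{proposition}

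\section{Extension: Undersmoothing and Bias Correction}\label{sec:ext}

This section gives conditions on $g_0$ under which both the selection effect and the bias are
negligible. Let $S_J$ be the tensor-product splines of order $s_0$ with $J\in\mathbb N$ cells in
every coordinate. For a fixed constant $L$, let $\Sigma(s)$ be the class of functions with
\begin{equation}\label{selfsim}
L^{-1}J^{-s}\le\inf_{u\in S_J}\|g_0-u\|_{L^2}\le\inf_{u\in S_J}\|g_0-u\|_\infty\le LJ^{-s}
\quad\text{for all }J\ge1 .
\end{equation}
Adaptive inference is impossible over full smoothness classes (Low (1997)). Condition
\eqref{selfsim} is a version of the self-similarity condition of Gin\'e and Nickl (2010). It is
stronger than theirs, because its lower bound is in $L^2$, the norm that cross-validation
measures.

Fix $\underline s\in(0,s_0]$ and $0<\delta_1<2\underline s/(2\underline s+d)$. Let $\widehat J$
minimize the leave-one-out or $V$-fold criterion over all $J\le n^{(1-\delta_1)/d}$.

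\begin{theorem}\label{thm:adapt}
Let the $x_i$ be distributed as in Proposition~\ref{prop:bases}, and let
Assumption~\ref{as:err} hold almost surely. Statements (i) and (ii) hold uniformly over
$s\in[\underline s,s_0]$ and $g_0\in\Sigma(s)$.
\begin{enumerate}
\item[(i)] Let $\ell_n\to\infty$ with $\ell_n\le\log n$, and let
$\varphi(J)=\{\lceil\ell_nJ\rceil\}$. At every $x$, the interval in \eqref{intro1} has coverage
$1-\alpha+o(1)$ and length $O_p(\ell_n^{d/2}n^{-s/(2s+d)})$.
\item[(ii)] Let $\ell_n=(\log n)^{1/d}$, and let $\varphi(J)$ be any nonempty set of integers in
$[\ell_nJ,2\ell_nJ]$. The band \eqref{band} with $\cX_0=[0,1]^d$ covers $g_0$ with probability
$1-\alpha+o(1)$ and has width $O_p(n^{-s/(2s+d)}\log n)$.
\item[(iii)] Let $\varphi(J)$ consist of the splines of order $s_0+1$ with the same knots.
Suppose that $g_0$ lies in a H\"older ball of smoothness $s'\in(s_0,s_0+1]$ and that
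$\|\partial_l^{s_0}g_0\|_{L^2}\ge1/L$ for some coordinate $l$. Uniformly over such $g_0$, the
interval in \eqref{intro1} and the band \eqref{band} have coverage $1-\alpha+O(n^{-c})$. Their
widths are $O_p(n^{-s_0/(2s_0+d)})$ and $O_p(n^{-s_0/(2s_0+d)}\sqrt{\log n})$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) justify, with conventional critical values, the advice of Newey, Powell, and
Vella (1999) to use more terms than cross-validation selects. Part (iii) is the
higher-order-basis correction of Cattaneo, Farrell, and Feng (2020), with the partition chosen
on the same sample.

\section{Conclusion}\label{sec:concl}

Under the conditions of this paper, a series specification chosen by cross-validation can be
treated as fixed for pointwise and uniform inference. Bias is the only remaining source of
asymptotic undercoverage, and the usual remedies for it continue to work.

The results have limits. They require the selected number of terms to grow like a power of
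$n$, and the exponent in the error bound is small, so they give no assurance when only a few
terms are selected. The errors are assumed to have all moments. Power series with a bounded
design density violate the leverage bound in Assumption~\ref{as:set} near the boundary and are
not covered. Extensions to such bases and to quantile regression remain open.

\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item[] \textsc{Andrews, D. W. K.} (1991): ``Asymptotic Optimality of Generalized $C_L$,
Cross-Validation, and Generalized Cross-Validation in Regression with Heteroskedastic Errors,''
\textit{Journal of Econometrics}, 47, 359--377.
\item[] \textsc{Armstrong, T. B. and M. Koles\'ar} (2018): ``A Simple Adjustment for Bandwidth
Snooping,'' \textit{Review of Economic Studies}, 85, 732--765.
\item[] \textsc{Belloni, A., V. Chernozhukov, D. Chetverikov, and K. Kato} (2015): ``Some New
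Asymptotic Theory for Least Squares Series: Pointwise and Uniform Results,'' \textit{Journal of
Econometrics}, 186, 345--366.
\item[] \textsc{Cattaneo, M. D., M. H. Farrell, and Y. Feng} (2020): ``Large Sample Properties of
Partitioning-Based Series Estimators,'' \textit{Annals of Statistics}, 48, 1718--1741.
\item[] \textsc{Chatterjee, S.} (2005): ``An Error Bound in the Sudakov--Fernique Inequality,''
arXiv:math/0510424.
\item[] \textsc{Chatterjee, S. and S. Ray} (2024): ``On the Stability of Solutions to Random
Optimization Problems under Small Perturbations,'' arXiv:2410.21513.
\item[] \textsc{Chen, X. and T. Christensen} (2015): ``Optimal Uniform Convergence Rates and
Asymptotic Normality for Series Estimators under Weak Dependence and Weak Conditions,''
\textit{Journal of Econometrics}, 188, 447--465.
\item[] \textsc{Chen, X., T. Christensen, and S. Kankanala} (2025): ``Adaptive Estimation and
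Uniform Confidence Bands for Nonparametric Structural Functions and Elasticities,''
\textit{Review of Economic Studies}, 92, 162--196.
\item[] \textsc{Chernozhukov, V., D. Chetverikov, and K. Kato} (2013): ``Gaussian Approximations
and Multiplier Bootstrap for Maxima of Sums of High-Dimensional Random Vectors,''
\textit{Annals of Statistics}, 41, 2786--2819.
\item[] \textsc{Chernozhukov, V., D. Chetverikov, and K. Kato} (2014): ``Anti-Concentration and
Honest, Adaptive Confidence Bands,'' \textit{Annals of Statistics}, 42, 1787--1818.
\item[] \textsc{Chernozhukov, V., D. Chetverikov, and K. Kato} (2015): ``Comparison and
Anti-Concentration Bounds for Maxima of Gaussian Random Vectors,'' \textit{Probability Theory
and Related Fields}, 162, 47--70.
\item[] \textsc{Chernozhukov, V., D. Chetverikov, and K. Kato} (2017): ``Central Limit Theorems
and Bootstrap in High Dimensions,'' \textit{Annals of Probability}, 45, 2309--2352.
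\item[] \textsc{D{\ae}hlen, I., N. L. Hjort, and I. Hob{\ae}k Haff} (2026): ``The Asymptotic
Effect of Tuning Parameters,'' arXiv:2603.27679.
\item[] \textsc{Demko, S., W. F. Moss, and P. W. Smith} (1984): ``Decay Rates for Inverses of Band
Matrices,'' \textit{Mathematics of Computation}, 43, 491--499.
\item[] \textsc{Deng, H. and C.-H. Zhang} (2020): ``Beyond Gaussian Approximation: Bootstrap for
Maxima of Sums of Independent Random Vectors,'' \textit{Annals of Statistics}, 48, 3643--3671.
\item[] \textsc{Dwork, C., V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth} (2015):
``Preserving Statistical Validity in Adaptive Data Analysis,'' \textit{Proceedings of STOC},
117--126.
\item[] \textsc{Eastwood, B. J. and A. R. Gallant} (1991): ``Adaptive Rules for Seminonparametric
Estimators That Achieve Asymptotic Normality,'' \textit{Econometric Theory}, 7, 307--340.
\item[] \textsc{Gin\'e, E. and R. Nickl} (2010): ``Confidence Bands in Density Estimation,''
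\textit{Annals of Statistics}, 38, 1122--1170.
\item[] \textsc{Huang, J. Z.} (2003): ``Local Asymptotics for Polynomial Spline Regression,''
\textit{Annals of Statistics}, 31, 1600--1635.
\item[] \textsc{Kang, B.} (2021): ``Inference in Nonparametric Series Estimation with
Specification Searches for the Number of Series Terms,'' \textit{Econometric Theory}, 37,
311--345; arXiv:1909.12162.
\item[] \textsc{Kim, J. and D. Pollard} (1990): ``Cube Root Asymptotics,'' \textit{Annals of
Statistics}, 18, 191--219.
\item[] \textsc{Leeb, H. and B. M. P\"otscher} (2005): ``Model Selection and Inference: Facts and
Fiction,'' \textit{Econometric Theory}, 21, 21--59.
\item[] \textsc{Li, K.-C.} (1987): ``Asymptotic Optimality for $C_p$, $C_L$, Cross-Validation and
Generalized Cross-Validation: Discrete Index Set,'' \textit{Annals of Statistics}, 15, 958--975.
\item[] \textsc{Li, Q. and J. Racine} (2004): ``Cross-Validated Local Linear Nonparametric
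Regression,'' \textit{Statistica Sinica}, 14, 485--512.
\item[] \textsc{Loftus, J.} (2015): ``Selective Inference after Cross-Validation,''
arXiv:1511.08866.
\item[] \textsc{Low, M. G.} (1997): ``On Nonparametric Confidence Intervals,'' \textit{Annals of
Statistics}, 25, 2547--2554.
\item[] \textsc{McSherry, F. and K. Talwar} (2007): ``Mechanism Design via Differential
Privacy,'' \textit{Proceedings of FOCS}, 94--103.
\item[] \textsc{Newey, W. K.} (1997): ``Convergence Rates and Asymptotic Normality for Series
Estimators,'' \textit{Journal of Econometrics}, 79, 147--168.
\item[] \textsc{Newey, W. K., J. L. Powell, and F. Vella} (1999): ``Nonparametric Estimation of
Triangular Simultaneous Equations Models,'' \textit{Econometrica}, 67, 565--603.
\item[] \textsc{Schumaker, L. L.} (2007): \textit{Spline Functions: Basic Theory}, 3rd ed.,
Cambridge University Press.
\item[] \textsc{Tropp, J. A.} (2012): ``User-Friendly Tail Bounds for Sums of Random Matrices,''
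\textit{Foundations of Computational Mathematics}, 12, 389--434.
\item[] \textsc{Whittle, P.} (1960): ``Bounds for the Moments of Linear and Quadratic Forms in
Independent Variables,'' \textit{Theory of Probability and Its Applications}, 5, 302--305.
\item[] \textsc{Zhao, S., D. Witten, and A. Shojaie} (2021): ``In Defense of the Indefensible: A
Very Na\"ive Approach to High-Dimensional Inference,'' \textit{Statistical Science}, 36, 562--577.
\item[] \textsc{Zrnic, T. and M. I. Jordan} (2023): ``Post-Selection Inference via Algorithmic
Stability,'' \textit{Annals of Statistics}, 51, 1666--1691.
\end{description}}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries and Useful Lemmas}

Throughout, $n$ is sufficiently large. For random variables $X_t$ and constants $x_t>0$ indexed
by a set with at most $n^C$ elements, write $X_t\prec x_t$ if $E\max_t|X_t/x_t|^q=O(n^\iota)$ for
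all $q,\iota>0$. Then, for each $\iota>0$, w.o.p.\ $|X_t|\le n^\iota x_t$ for all $t$. The relation
holds whenever each moment of $X_t/x_t$ is bounded uniformly in $t$. We use four known
inequalities.

\begin{enumerate}
\item[(F1)] (Whittle (1960).) If the $\xi_i$ are independent with mean zero and uniformly bounded
moments of each order, then $E|v'\xi|^q\lesssim\|v\|^q$ and
$E|\xi'A\xi-E\xi'A\xi|^q\lesssim\|A\|_F^q$ for each $q$.
\item[(F2)] (Nazarov's inequality; Chernozhukov et al.\ (2017, Lemma A.1).) If $G\in\mathbb R^N$ is
centered Gaussian with unit variances and $t\in\mathbb R^N$, the distribution function of
$\max_j(G_j-t_j)$ is Lipschitz with constant $C\sqrt{\log(2N)}$.
\item[(F3)] (Chernozhukov et al.\ (2015, Theorem 2).) If the covariances of two such vectors differ
entrywise by at most $\theta$, the Kolmogorov distance between their maxima is at most
$C\theta^{1/3}(1\vee\log(N/\theta))^{2/3}$.
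\item[(F4)] (Tropp (2012, Theorem 1.6).) Let $Y_i$ be independent mean-zero $K\times K'$ matrices
with $\|Y_i\|\le b$ and $\|\sum EY_iY_i'\|\vee\|\sum EY_i'Y_i\|\le v$. Then
$P(\|\sum Y_i\|\ge t)\le(K+K')\exp\{-t^2/(2v+2bt/3)\}$.
\end{enumerate}

The first two lemmas concern an arbitrary family of quadratic criteria. Let
Assumption~\ref{as:err} hold, let $|\cS|\le n^C$, and for $m\in\cS$ let
\begin{equation}\label{H}
H_m(\eps)=\eps'A_m\eps+b_m'\eps-\mu_m ,
\end{equation}
where $A_m$ is symmetric with zero diagonal and $\|A_m\|\le C$. Write $A_{m,i\cdot}$ for its $i$th
row. Let $D,\varrho>0$ satisfy
\[
\|A_m\|_F+\|b_m\|\le D,\qquad \|A_{m,i\cdot}\|+|b_{mi}|\le\varrho\qquad\text{for all }m,i .
\]
Let $m^\circ$ be the first maximizer of $H_m(\eps)$ in a fixed ordering of $\cS$, and fix
$\kappa>0$.

\begin{lemma}[No distant near-ties]\label{lem:ties}
Suppose that $\rho\ge n^\kappa$ and $n^\kappa\varrho\le\Delta\le n^{-\kappa}\rho$. Let $\mathcal T$ be
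the event that some $m\in\cS$ has $H_m(\eps)\ge H_{m^\circ}(\eps)-\Delta$ and
$\|A_m-A_{m^\circ}\|_F\ge\rho$. Then $P(\mathcal T)\lesssim n^\iota\Delta D/\rho^2+n^{-1}$ for each
$\iota>0$.
\end{lemma}

\begin{proof}
We resample a small fraction of the errors. This leaves the expected maximum unchanged, whereas
a distant near-tie would make it rise.

Put $\eta=(C_*\Delta/\rho)^2\le C_*^2n^{-2\kappa}$, with a constant $C_*$ chosen below. Obtain
$\eps^\eta$ by replacing each $\eps_i$, independently with probability $\eta$, by an independent
copy. Then $\eps^\eta$ has the same law as $\eps$. Given $\eps$, the coordinates of
$\xi=\eps^\eta-(1-\eta)\eps$ are independent, with mean zero and variance
$\eta\sigma_i^2+\eta(1-\eta)\eps_i^2$. Since $A_m$ has zero diagonal,
\begin{equation}\label{drift}
\big|E[H_m(\eps^\eta)\mid\eps]-H_m(\eps)\big|\le\eta\Gamma,\qquad
\Gamma=\max_{m\in\cS}\big(2|\eps'A_m\eps|+|b_m'\eps|\big)\prec D,
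\end{equation}
where the last bound is (F1). For a pair $m,m'$, write $A=A_{m'}-A_m$ and $b=b_{m'}-b_m$. The
difference between $(H_{m'}-H_m)(\eps^\eta)$ and its conditional mean is
\[
W=v'\xi+\xi'A\xi,\qquad v=2(1-\eta)A\eps+b .
\]

Let $M=n^{\kappa/4}$. Let $\cE$ be the event that $\|\eps\|_\infty\le M$ and that, for every pair
with $\|A\|_F\ge\rho$, we have $\|v\|_\infty\le M\varrho$ and $\|v\|^2\ge\frac12E\|v\|^2$. This event
holds w.o.p. For the last requirement, note that $E\|v\|^2\asymp\|A\|_F^2+\|b\|^2$, while by (F1)
\[
\|v\|^2-E\|v\|^2\prec\|A^2\|_F+\|Ab\|\lesssim\|A\|_F+\|b\|\lesssim\rho^{-1}E\|v\|^2 .
\]

Fix $\eps\in\cE$ and a pair with $\|A\|_F\ge\rho$. In this paragraph expectations are conditional
on $\eps$. We have $\eta\sigma_i^2\le E\xi_i^2\lesssim\eta M^2$ and $E\xi_i^4\lesssim\eta M^4$. So
$\varsigma^2=E(v'\xi)^2\gtrsim\eta\|v\|^2$ satisfies
\[
\varsigma\ge c_1\sqrt\eta\,\|A\|_F\ge c_1C_*\Delta,
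\]
where $c_1>0$ does not depend on $C_*$. Take $C_*=16/c_1$. Since
$\varsigma\ge16n^\kappa\varrho$,
\[
E(v'\xi)^4\le3\varsigma^4+C\eta M^4\|v\|_\infty^2\|v\|^2
\le3\varsigma^4+CM^6\varrho^2\varsigma^2\le4\varsigma^4 .
\]
H\"older's inequality gives $E|v'\xi|\ge\varsigma^3/\{E(v'\xi)^4\}^{1/2}\ge\varsigma/2$. Also
\[
E(\xi'A\xi)^2\lesssim\eta^2M^4\|A\|_F^2\lesssim\eta M^4\varsigma^2=o(\varsigma^2).
\]
As $EW=0$, we conclude that $EW_+=E|W|/2\ge\varsigma/8\ge2\Delta$.

Write $H^*=\max_mH_m$, and keep $m^\circ$ as the maximizer at $\eps$. We always have
$H^*(\eps^\eta)\ge H_{m^\circ}(\eps^\eta)$. On $\mathcal T\cap\cE$, let $m'$ be the first index
that witnesses $\mathcal T$, and form $W$ for the pair $m^\circ,m'$. By \eqref{drift},
\[
H^*(\eps^\eta)\ge H_{m^\circ}(\eps^\eta)+\big[(H_{m'}-H_{m^\circ})(\eps^\eta)\big]_+
\ge H_{m^\circ}(\eps^\eta)+W_+-\Delta-2\eta\Gamma .
\]
Therefore $E[H^*(\eps^\eta)\mid\eps]\ge H^*(\eps)-3\eta\Gamma+\Delta\,1_{\mathcal T\cap\cE}$. Since
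$EH^*(\eps^\eta)=EH^*(\eps)$,
\[
P(\mathcal T\cap\cE)\le3\eta\,E\Gamma/\Delta\lesssim n^\iota\Delta D/\rho^2 .\qedhere
\]
\end{proof}

For $\tau>0$, draw $\mt\in\cS$ with
$P(\mt=m\mid\eps)=\pi_m(\eps)\propto\exp\{H_m(\eps)/\tau\}$. Let $Z$ be independent of $\eps$, with
independent coordinates $Z_i\sim N(0,\sigma_i^2)$.

\begin{lemma}[Decoupling]\label{lem:dec}
For $m\in\cS$, let $\cN_m$ be a nonempty set of at most $n^C$ vectors $a$, each satisfying
$\sum_ia_i^2\sigma_i^2=1$, $\|a\|_\infty\le n^{-\kappa}$ and $\|a\|_1\varrho\le n^{-\kappa}\tau$. Then
\[
\sum_{m\in\cS}\ \sup_{(t_a)}\Big|P\big(\mt=m,\ a'\eps\le t_a\ \forall a\in\cN_m\big)
-P(\mt=m)\,P\big(a'Z\le t_a\ \forall a\in\cN_m\big)\Big|\lesssim n^{-\kappa/5}.
\]
\end{lemma}

\begin{proof}
Fix real thresholds $(t_a)$ for each $m$. Put $\theta=n^{-\kappa/4}$ and
$\beta=\theta^{-1}(1+\log\max_m|\cN_m|)$, and define
\[
\Lambda_m(v)=\beta^{-1}\log\sum_{a\in\cN_m}e^{\beta(a'v-t_a)},\qquad
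p_{ma}(v)=e^{\beta(a'v-t_a-\Lambda_m(v))}.
\]
The $p_{ma}$ sum to one over $a$, and $0\le\Lambda_m(v)-\max_a(a'v-t_a)\le\theta$. Fix a smooth
nonincreasing function $\psi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. The
indicator of $\{\max_a(a'v-t_a)\le0\}$ lies between $\psi(\Lambda_m/\theta+1)$ and
$\psi(\Lambda_m/\theta-1)$. By (F2), the expectations of these two functions at $Z$ differ by
$O(\theta\sqrt{\log n})$. So it suffices to prove that
\begin{equation}\label{goal}
\sum_m\big|E[\pi_m(\eps)\psi_m(\eps)]-E\pi_m(\eps)\,E\psi_m(Z)\big|\lesssim n^{-\kappa/5},
\end{equation}
where each $\psi_m$ is either one of the two functions. For $j=1,2,3$, $\partial_i^j\Lambda_m$ is
$\beta^{j-1}$ times the $j$th cumulant of $a_i$ under the weights $p_{ma}$. The chain rule and
H\"older's inequality give
\begin{equation}\label{deriv}
|\partial_i^j\psi_m(v)|\lesssim\beta^j\sum_ap_{ma}(v)|a_i|^j,\qquad j=1,3 .
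\end{equation}

For $u\in[0,1]$, let $V_i$ equal $\eps_i$ with probability $u$ and $Z_i$ otherwise, with
independent choices. Let $V^i(t)$ be $V$ with its $i$th coordinate set to $t$. Put
$\Psi_m(u)=E[\pi_m(\eps)\psi_m(V)]$. The $m$th term of \eqref{goal} is $|\Psi_m(1)-\Psi_m(0)|$, and
\[
\Psi_m'(u)=\sum_iE\big[\pi_m(\eps)\{\psi_m(V^i(\eps_i))-\psi_m(V^i(Z_i))\}\big].
\]
Let $\pi_m^i$ be $\pi_m(\eps)$ with $\eps_i$ set to zero. Let $\mathrm{Rem}_{mi}(t)$ be the
remainder after the second-order Taylor polynomial of $t\mapsto\psi_m(V^i(t))$ at zero. The pair
$(\pi_m^i,V^i(0))$ is independent of $(\eps_i,Z_i)$, and $\eps_i$ and $Z_i$ have the same first two
moments. Hence $\Psi_m'(u)=\sum_iE\,\Xi_{mi}$, where
\[
\Xi_{mi}=\pi_m^i\{\mathrm{Rem}_{mi}(\eps_i)-\mathrm{Rem}_{mi}(Z_i)\}
+(\pi_m-\pi_m^i)\{\psi_m(V^i(\eps_i))-\psi_m(V^i(Z_i))\}.
\]

Let $M=n^{\kappa/100}$. By (F1), w.o.p.\ $\|\eps\|_\infty\vee\|Z\|_\infty\le M$ and
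$\max_m\|2A_m\eps+b_m\|_\infty\le M\varrho$. Work on this event. Setting $\eps_i$ to zero changes
each $H_m$ by $|\eps_i(2A_m\eps+b_m)_i|\le M^2\varrho$. Moreover $\varrho/\tau\lesssim n^{-\kappa}$,
because $\|a\|_1\gtrsim1$. Thus
\[
|\pi_m-\pi_m^i|\lesssim\pi_mM^2\varrho/\tau,\qquad \pi_m^i\le2\pi_m .
\]
For $|t|\le M$ we also have $p_{ma}(V^i(t))\le e^{4\beta Mn^{-\kappa}}p_{ma}(V)\le2p_{ma}(V)$. By
\eqref{deriv},
\[
\sum_{m,i}|\Xi_{mi}|\lesssim M^3\sum_m\pi_m\sum_ap_{ma}(V)
\Big(\beta^3\sum_i|a_i|^3+\beta\|a\|_1\frac{\varrho}{\tau}\Big)
\lesssim M^3\beta^3n^{-\kappa}\lesssim n^{-\kappa/5}.
\]
Off the event, use $\sum_{m,i}|\Xi_{mi}|\lesssim\beta^3\sum_i(1+|\eps_i|^3+|Z_i|^3)$. By the
Cauchy--Schwarz inequality this contributes $O(n^{-1})$ to the expectation. Integrating over $u$
proves \eqref{goal}.
\end{proof}

The next lemma puts cross-validation in the form \eqref{H}. Define
\[
R_m=K_m+\|r_m\|^2,\qquad R=n^\delta\vee\min_{m\in\cM}R_m .
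\]

\begin{lemma}\label{lem:cv}
Under Assumptions~\ref{as:set} and~\ref{as:err}, $\CV(m)=\|\eps\|^2-H_m(\eps)+\omega_m$ for
$m\in\cM$, where $H_m$ has the form \eqref{H} and
\begin{enumerate}
\item[(i)] $\|A_m\|\lesssim1$, $\|A_{m,i\cdot}\|^2\lesssim K_m/n$, $\|b_m\|\lesssim\|r_m\|$ and
$\|b_m\|_\infty\lesssim\|r_m\|_\infty$;
\item[(ii)] $\mu_m\asymp R_m$ and $\omega_m\prec n^{-\delta/2}\sqrt{R_m}$;
\item[(iii)] $\|\Pi_m-\Pi_{m'}\|_F\le\|A_m-A_{m'}\|_F+Cn^{-\delta/3}\sqrt{K_m\vee K_{m'}}$.
\end{enumerate}
Properties (i) and (ii) imply that $R_{\mh}\le C_RR$ w.o.p., for a constant $C_R$.
\end{lemma}

\begin{proof}
Drop the index $m$. Let $\Omega$ be diagonal with entries $(1-\Pi_{ii})^{-2}=1+O(K/n)$. Then
$\CV=Y'NY$, where
\[
N=(I-\Pi)\Omega(I-\Pi)=I-\Pi+N_1,\qquad N_1=(I-\Pi)(\Omega-I)(I-\Pi).
\]
Take $A=\Pi-\diag\Pi$, $b=-2r$ and $\mu=E[\CV-\|\eps\|^2]$. Then $\omega$ is the centered version of
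$\eps'(N_1-\diag\Pi)\eps+2\eps'N_1g$. We have
\[
\|N_1\|_F+\|\diag\Pi\|_F\lesssim K/\sqrt n\le n^{-\delta/2}\sqrt K,\qquad
\|N_1g\|\lesssim n^{-\delta}\|r\| .
\]
Together with (F1) and $\sum_j\Pi_{ij}^2=\Pi_{ii}$, this proves (i), (iii) and the bound on
$\omega$. Next, $N_{ii}-1=\sum_{j\ne i}\Pi_{ij}^2\Omega_{jj}\asymp\Pi_{ii}$, so that
$\mu=r'\Omega r+\sum_i\sigma_i^2(N_{ii}-1)\asymp\|r\|^2+K$.

By (i), (ii) and (F1), w.o.p.\ $|\CV(m)-\|\eps\|^2-\mu_m|\le n^{\delta/4}\sqrt{R_m}$ for all $m$.
On this event $\min_m\CV(m)-\|\eps\|^2\le CR$. Every $m$ with $R_m\ge n^\delta$ satisfies
$\CV(m)-\|\eps\|^2-K_m^{1/2-\delta}\ge cR_m$. The last claim follows from \eqref{select}.
\end{proof}

For the random design of Proposition~\ref{prop:bases}, write
$\langle u,v\rangle_n=n^{-1}\sum_iu(x_i)v(x_i)$, with norm $\|\cdot\|_n$, and
$\langle u,v\rangle_f=\int uvf$.

\begin{lemma}\label{lem:gram}
Consider at most $n^C$ nonrandom spaces $S_k$ with $K_k\le n^{1-\delta}$ and
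$\|u\|_\infty\lesssim\sqrt{K_k}\,\|u\|_{L^2}$ for $u\in S_k$. Then w.o.p., for all $k,k'$,
\begin{equation}\label{gram}
|\langle u,v\rangle_n-\langle u,v\rangle_f|\le n^{-\delta/3}\|u\|_{L^2}\|v\|_{L^2},
\qquad u\in S_k,\ v\in S_{k'} .
\end{equation}
On this event, let $\cW\subset S_{k'}$ be a subspace such that
$\inf_{u\in S_k}\|v-u\|_{L^2}\ge c\|v\|_{L^2}$ for all $v\in\cW$. Then
$\inf_{u\in S_k}\|v-u\|_n\gtrsim\|v\|_n$ for all $v\in\cW$, and
$\|\Pi_k-\Pi_{k'}\|_F^2\gtrsim\dim\cW$.
\end{lemma}

\begin{proof}
Take $L^2$-orthonormal bases, so that $\|P(k,x)\|^2\lesssim K_k$. Apply (F4) to the centered
matrices $n^{-1}P(k,x_i)P(k',x_i)'$. Both $b$ and $v$ are $O(n^{-\delta})$, and a union bound gives
\eqref{gram}. In particular $\|\cdot\|_n\asymp\|\cdot\|_{L^2}$ on each space. The empirical
projection $u$ of $v\in\cW$ onto $S_k$ thus has $\|u\|_{L^2}\lesssim\|v\|_{L^2}$, and
\[
\|v-u\|_n^2\ge\langle v-u,v-u\rangle_f-Cn^{-\delta/3}\|v\|_{L^2}^2\gtrsim\|v\|_n^2 .
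\]
For the last claim, apply $\Pi_{k'}-\Pi_k$ to an empirically orthonormal basis of $\cW$ and add the
squared norms.
\end{proof}

\subsection{Proofs of the Main Results}

\subsubsection{Proofs of Theorems~\ref{thm:point} and~\ref{thm:unif}}

For Theorem~\ref{thm:point}, let $\cN_m=\cA_m$, a single vector. For Theorem~\ref{thm:unif}, let
$\cN_m$ consist of the dense subsets in Assumption~\ref{as:w}(i) and their negatives, each vector
labeled by its $k\in\varphi(m)$. Put $T_m(v)=\max_{a\in\cN_m}a'v$, and let $F_m$ be the distribution
function of $T_m(Z)$. By (F2), $F_m$ is Lipschitz with constant $C\sqrt{\log n}$.

\medskip\noindent\emph{Step 1: localization.}
Let $\cS=\{m\in\cG:R_m\le C_RR\}$, which does not depend on $\eps$. By Lemma~\ref{lem:cv},
$P(\mh\notin\cS)\lesssim\gamma_n$. We may assume that $\cS$ is nonempty, since otherwise the
bounds are trivial. For $m\in\cS$, \eqref{good} gives $R\le R_m\le2K_m^{1+\delta/10}$. Hence
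\[
R^{1-\delta/10}\lesssim K_m\lesssim R,\qquad n^\delta\le R\le2n .
\]
By Lemma~\ref{lem:cv}(i) and \eqref{good}, we can take $D=C\sqrt R$ and
$\varrho=C\sqrt{R/n}\,R^{\lambda-\delta}\lesssim R^{1/2-\delta}$. Set
\[
\tau=R^{1/2-\delta/2},\qquad\Delta=R^{1/2-\delta/4},\qquad\rho=R^{1/2-\delta/10},\qquad
\kappa=\delta^2/10 .
\]
The conditions of Lemma~\ref{lem:ties} hold, and $\Delta D/\rho^2\lesssim R^{-\delta/20}$. Each
$a\in\cN_m$ satisfies $a=\Pi_ka$ for its label $k$, so
$|a_i|\le\Pi_{k,ii}^{1/2}\|a\|\lesssim n^{-\delta/2}$. Assumption~\ref{as:w}(ii) gives
$\|a\|_1\lesssim\sqrt n\,R^{-\lambda+\delta/20}$, so $\|a\|_1\varrho/\tau\lesssim R^{-9\delta/20}$. The
conditions of Lemma~\ref{lem:dec} therefore hold as well.

\medskip\noindent\emph{Step 2: $\mh$ is close to $\mt$.}
We have $P(H_{\mt}<H_{m^\circ}-\Delta)\le|\cS|e^{-\Delta/\tau}=O(n^{-1})$. On $\{\mh\in\cS\}$,
\eqref{select} and Lemma~\ref{lem:cv}(ii) give, outside an event of probability $O(n^{-1})$,
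\[
H_{m^\circ}-H_{\mh}\le K_{\mh}^{1/2-\delta}+2\max_{m\in\cS}|\omega_m|\le\Delta .
\]
By Lemma~\ref{lem:ties}, outside an event of probability $O(\gamma_n)$ we thus have $\mh\in\cS$ and
$\|A_{\mh}-A_{\mt}\|_F\le2\rho$. Lemma~\ref{lem:cv}(iii) then yields
\begin{equation}\label{close}
\|\Pi_{\mh}-\Pi_{\mt}\|_F\lesssim\rho\lesssim R^{-\delta/20}\sqrt{K_{\mh}} .
\end{equation}
If $\cM$ is separated, \eqref{close} forces $\mh=\mt$. In general it gives
$d_H(\cA_{\mh},\cA_{\mt})\lesssim n^{-\delta^2/20}$, by Assumption~\ref{as:w}(iii).

\medskip\noindent\emph{Step 3: the infeasible statistic.}
Put $U_m=F_m(T_m(\eps))$. Since $F_m$ is continuous, Lemma~\ref{lem:dec} gives
\begin{equation}\label{Utilde}
\sum_{m\in\cS}\sup_{0<u<1}\big|P(\mt=m,\,U_m\le u)-uP(\mt=m)\big|\lesssim n^{-c}.
\end{equation}
Consider all pairs in $\cS$ with $d_H(\cA_m,\cA_{m'})\le Cn^{-\delta^2/20}$. Every vector in $\cN_m$ is
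within $O(n^{-\delta^2/20})$ of a vector in $\cN_{m'}$, and conversely. By (F1),
$T_m(v)-T_{m'}(v)\prec n^{-\delta^2/20}$ for $v=\eps$ and for $v=Z$. The case $v=Z$ and the
Lipschitz bound give $\|F_m-F_{m'}\|_\infty\lesssim n^{-c}$. The case $v=\eps$ then gives
$|U_m-U_{m'}|\le n^{-c}$ for all such pairs, w.o.p. With Step 2 and \eqref{Utilde}, we obtain
\begin{equation}\label{Uhat}
\sup_{0<u<1}\big|P(\mh\in\cS,\,U_{\mh}\le u)-u\big|\lesssim\gamma_n .
\end{equation}
If $\cM$ is separated, \eqref{Utilde} itself holds with $\mh$ in place of $\mt$ and $\gamma_n$ in
place of $n^{-c}$.

\medskip\noindent\emph{Step 4: standard errors and bootstrap.}
For $m\in\cS$ and $k\in\varphi(m)$, \eqref{good} and (F1) give
$\widehat\eps_{ki}-\eps_i=r_{ki}-(\Pi_k\eps)_i\prec n^{-\delta/4}$. Let $a,\bar a\in\cN_m$ have labels
$k,\bar k$. We have $\sum_i|a_i\bar a_i|\lesssim1$, and
$\sum_ia_i\bar a_i(\eps_i^2-\sigma_i^2)\prec n^{-\delta/2}$ by (F1). Therefore
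\begin{equation}\label{cov}
\sum_ia_i\bar a_i(\widehat\eps_{ki}\widehat\eps_{\bar ki}-\sigma_i^2)\prec n^{-\delta/4}.
\end{equation}
Moving $a$ by at most $n^{-2}$ changes $a'v$ and $(\sum_ia_i^2v_i^2)^{1/2}$ by at most
$n^{-2}\|v\|$. The vectors $\eps$, $\widehat\eps_k$ and $(\widehat\eps_{ki}e_i)_i$ all have norm
$\prec\sqrt n$. So, w.o.p., $\se(k,x)/\sd(k,x)=1+O(n^{-c})$ uniformly in $x\in\cX_0$, and
\begin{equation}\label{feas}
\max_{m\in\cS}|\widehat T(m)-T_m(\eps)|\le n^{-c}.
\end{equation}
In the setting of Theorem~\ref{thm:point}, \eqref{feas} holds with the signed statistic in
\eqref{normal} in place of $\widehat T(m)$.

In the setting of Theorem~\ref{thm:unif}, the same bounds show that, w.o.p.\ in the data,
$\widehat T^e(m)$ is within $n^{-1}$ of the corresponding maximum over $\cN_m$ with conditional
probability at least $1-n^{-1}$. Given the data, that maximum is taken over a centered Gaussian
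vector with unit variances. By \eqref{cov}, its covariances are within $n^{-c}$ of those of
$(a'Z)_{a\in\cN_m}$. By (F3) and (F2), the conditional distribution function of $\widehat T^e(m)$ is
uniformly within $n^{-c}$ of $F_m$. As $F_m$ is continuous, w.o.p.
\begin{equation}\label{quant}
\max_{m\in\cS}\sup_{0<\alpha<1}\big|F_m(\widehat c_{1-\alpha}(m))-(1-\alpha)\big|\le n^{-c}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusions.}
In Theorem~\ref{thm:point}, $F_m=\Phi$, so \eqref{normal} follows from \eqref{Uhat} and
\eqref{feas}. By \eqref{decomp}, it implies \eqref{intro1} when $\gamma_n\to0$ and
$\widehat\nu=o_p(1)$. For $m\in\cS$, the event that the interval reported for $m$ covers $g_0(x)$
lies, w.o.p., between the events $\{|a'\eps+\nu|\le z\mp n^{-c}\}$. If $\cM$ is separated, replace
$\mh$ by $\mt$ using Step 2, apply Lemma~\ref{lem:dec} with $\cN_m=\{a,-a\}$, and replace $\mt$ by
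$\mh$ again. This proves \eqref{formula}. The function $\Phi(z-\nu)-\Phi(-z-\nu)$ equals $1-\alpha$
at zero and is strictly decreasing in $|\nu|$, which gives the equivalence.

In Theorem~\ref{thm:unif}, \eqref{feas}, \eqref{quant} and the Lipschitz bound show that, w.o.p.\
and for all $m\in\cS$,
\[
U_m\le1-\alpha-n^{-c}\ \Longrightarrow\ \widehat T(m)\le\widehat c_{1-\alpha}(m)\ \Longrightarrow\
U_m\le1-\alpha+n^{-c}.
\]
Step 3 now gives \eqref{unif} and \eqref{cond}. Centering at $g_0$ changes $\widehat T(\mh)$ by at
most $2\sup|\nu|$ on the event of Step 4. This adds $C\sqrt{\log n}\,\sup|\nu|$ to the terms
$n^{-c}$ in the last display, and the final statement follows from \eqref{Uhat}. \qed

\subsubsection{Proof of Theorem~\ref{thm:sharp}}

Let $J\to\infty$, $n=2J^3$, $x_i=(i-1/2)/n$ and $x=0$, and let the errors be i.i.d.\ $N(0,1)$. The two
candidates are the piecewise constant functions on $J$ and on $2J$ equal cells. Then
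$\Pi_{m,ii}=K_m/n$, $\|a\|_1=\sqrt{n/K_m}$ and $\|\Pi_J-\Pi_{2J}\|_F^2=J$. So the assumptions hold
with $\lambda=1/2$, and $\cM$ is separated.

Let $v_j\in\mathbb R^n$ be the unit vector proportional to $+1$ on the left half and $-1$ on the
right half of the $j$th coarse cell. Choose $g_0\in S_{2J}$ with $g=(\sqrt J-1)v_1$. Then $r_{2J}=0$,
$B_2(J)\le1$, $B_\infty(J)=\sqrt J-1$ and $\|r_J\|_\infty\lesssim n^{-1/6}$, as required.

Put $z_j=v_j'\eps$ and $z_0=a(J,0)'\eps$. These variables are i.i.d.\ standard normal, and
$a(2J,0)'\eps=\zeta$, where $\zeta=(z_0+z_1)/\sqrt2$. The residual sum of squares of the larger model
is $\chi^2_{n-2J}$. That of the smaller model exceeds it by $(\sqrt J-1+z_1)^2+\sum_{j\ge2}z_j^2$.
Dividing by $(1-K_m/n)^2$ and expanding gives
\[
\frac{\CV(J)-\CV(2J)}{\sqrt J}=2z_1-2+\frac1{\sqrt J}\sum_{j\ge2}(z_j^2-1)+o_p(1).
\]
In the limit, the larger model is selected on the event $\cE=\{2z_1+\sqrt2\,z_*>2\}$, where $z_*$ is
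standard normal and independent of $(z_0,z_1)$. Both standard errors are consistent, as in Step 4
above. Since $z_0$ is independent of $\cE$, the coverage probability tends to
\[
(1-\alpha)P(\cE^c)+P(\cE,\,|\zeta|\le z_{1-\alpha/2}).
\]
Now $P(\cE\mid\zeta=y)=\Phi(y/\sqrt2-1)$, and $\Phi(y/\sqrt2-1)+\Phi(-y/\sqrt2-1)$ is strictly
increasing in $|y|$. Hence $P(\cE,\,|\zeta|\le z_{1-\alpha/2})<(1-\alpha)P(\cE)$. \qed

\subsubsection{Proof of Proposition~\ref{prop:bases}}

In each case there are $O(n^d)$ specifications, and $\|u\|_\infty\lesssim\sqrt{K_k}\|u\|_{L^2}$ on
$S_k$. For tensor-product splines this follows by rescaling each cell, and for trigonometric
series from the Cauchy--Schwarz inequality. An additive spline has an orthogonal decomposition
$u=\sum_lu_l$ into univariate splines, with the constant placed in $u_1$, and the univariate bound
applies to each term. We work on the event \eqref{gram}, on which all $P^k$ have full rank.

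Let $h_{k,x}\in S_k$ satisfy $\langle h_{k,x},u\rangle_n=u(x)$ for $u\in S_k$, so that
$w_i(k,x)=h_{k,x}(x_i)/n$. Then
\begin{equation}\label{lev}
n\|w(k,x)\|^2=\|h_{k,x}\|_n^2=\sup_{u\in S_k}\frac{u(x)^2}{\|u\|_n^2}\asymp K_k .
\end{equation}
For the lower bound, take the Dirichlet kernel centered at $x$, or the B-spline that is largest at
$x$ (in the additive case, in the coordinate with most knots). Since
$\Pi_{k,ii}=\|w(k,x_i)\|^2$, Assumption~\ref{as:set} holds. Assumption~\ref{as:w}(i) holds because
$x\mapsto a(k,x)$ is $n^C$-Lipschitz on each of at most $n^d$ cells. We shall also use the
inequality $\|\Pi_m-\Pi_{m'}\|_F^2\ge|K_m-K_{m'}|$.

\medskip\noindent\emph{Case (a).}
Use the tensor B-splines $B_j$ as the basis. They are nonnegative, sum to one, and satisfy
$\|\sum_jc_jB_j\|_{L^2}^2\asymp\|c\|^2/K_k$ (Schumaker (2007, Chapters 4 and 12)). Their empirical Gram
matrix $G$ has eigenvalues of order $1/K_k$, and $G_{jj'}=0$ when $\|j-j'\|_\infty$ exceeds a
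constant. The Neumann series $G^{-1}=\|G\|^{-1}\sum_{t\ge0}(I-G/\|G\|)^t$ therefore gives
$|(G^{-1})_{jj'}|\lesssim K_ke^{-c\|j-j'\|_\infty}$, as in Demko, Moss, and Smith (1984). Thus
\begin{equation}\label{demko}
\sum_{j'}|(G^{-1})_{jj'}|\lesssim K_k,\qquad
\frac1n\sum_iB_j(x_i)=\sum_{j'}G_{jj'}\lesssim\frac1{K_k},\qquad\text{and so}\quad
\|w(k,x)\|_1\lesssim1 .
\end{equation}
With \eqref{lev} and $K_k\ge K_m$, this gives Assumption~\ref{as:w}(ii) with $\lambda=1/2$.

It remains to prove separation. First let $d=1$ and $J<J'$. As $j$ runs over $0,\dots,J'-1$, the
fractional part of $jJ/J'$ takes each multiple of $1/q$ in $[0,1)$ equally often, where
$q=J'/\gcd(J,J')\ge2$. At least $\lfloor q/2\rfloor\ge q/3$ of these multiples lie in $[1/4,3/4]$. So
there are at least $J'/3$ knots $t=j/J'$ for which $I_t=(t-1/(4J'),\,t+1/(4J'))$ contains no
multiple of $1/J$. Keep at least $J'/(3s_0+3)$ of them, spaced at least $(s_0+1)/J'$ apart.

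For each kept $t$, let $B_t\in S_{J'}$ be the restriction to $[0,1]$ of the cardinal B-spline with
support $[t,t+s_0/J']$. Let $\cW_1$ be the span of the $B_t$. On $I_t$, the function $B_t$ is the
truncated power $(J'(x-t))_+^{s_0-1}/(s_0-1)!$, the other kept B-splines vanish, and every $u\in S_J$
is a polynomial of degree less than $s_0$. By rescaling,
\[
\Big\|\sum_tc_tB_t-u\Big\|_{L^2}^2\ge\sum_t\int_{I_t}(c_tB_t-u)^2\gtrsim\frac1{J'}\sum_tc_t^2
\gtrsim\Big\|\sum_tc_tB_t\Big\|_{L^2}^2 .
\]
For general $d$ and $J\ne J'$, we may assume that $J_1<J_1'$. Take
$\cW=\cW_1\otimes S_{J_2'}\otimes\dots\otimes S_{J_d'}$, and integrate the last inequality over the
other coordinates. Lemma~\ref{lem:gram} gives $\|\Pi_J-\Pi_{J'}\|_F^2\gtrsim\dim\cW\gtrsim K_{J'}$.
The left side is also at least $K_J-K_{J'}$, so it is $\gtrsim K_J\vee K_{J'}$.

\medskip\noindent\emph{Cases (b) and (c).}
Let $k=\ell_nJ$ and $k'=\ell_nJ'$. We construct $\widetilde h_{k,x}\in S_k$ such that, w.o.p.,
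\begin{gather}
|\langle\widetilde h_{k,x},u\rangle_n-u(x)|\lesssim n^{-\delta/3}\sqrt{K_k}\,\|u\|_{L^2}\quad(u\in S_k),
\qquad \frac1n\sum_i|\widetilde h_{k,x}(x_i)|\lesssim\log^dn,\label{rep1}\\
\|\widetilde h_{k,x}-\widetilde h_{k',x}\|_{L^2}^2/K_k\lesssim\|\Pi_J-\Pi_{J'}\|_F^2/K_J .\label{rep2}
\end{gather}
These bounds suffice. The first gives $\|h_{k,x}-\widetilde h_{k,x}\|_n\lesssim n^{-\delta/3}\sqrt{K_k}$.
Hence
\[
\|a(k,x)\|_1\lesssim\sqrt n\,\big(K_k^{-1/2}\log^dn+n^{-\delta/3}\big)\lesssim\sqrt n\,K_J^{-\delta/3},
\]
which is Assumption~\ref{as:w}(ii). For (iii) we may assume $K_{J'}\le2K_J$, since otherwise the
bound is trivial. Then \eqref{gram}, \eqref{lev} and \eqref{rep2} give
\[
\|a(k,x)-a(k',x)\|\lesssim K_k^{-1/2}\|h_{k,x}-h_{k',x}\|_n
\lesssim K_J^{-1/2}\|\Pi_J-\Pi_{J'}\|_F+n^{-\delta/6}.
\]

In case (b), let $\widetilde h_{k,x}=\sum_lh_l$, where $h_l$ represents evaluation at $x$ in the
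univariate spline space of coordinate $l$, for the inner product $\langle\cdot,\cdot\rangle_n$. By
\eqref{lev} and \eqref{demko} with $d=1$, $\|h_l\|_{L^2}^2\lesssim\ell_nJ_l$, and the empirical and
Lebesgue $L^1$ norms of $h_l$ are bounded. For $u=\sum_lu_l$ as above,
\[
\langle\widetilde h_{k,x},u\rangle_n-u(x)=\sum_{l\ne l'}\langle h_l,u_{l'}\rangle_n,\qquad
|\langle h_l,u_{l'}\rangle_f|\lesssim\|h_l\|_{L^1}\|u_{l'}\|_{L^1}\lesssim\|u\|_{L^2}.
\]
With \eqref{gram} and $K_k\ge n^\delta$, this proves \eqref{rep1}. Since $K_k\asymp\ell_nK_J$, the left
side of \eqref{rep2} is at most $C\sum_{l:J_l\ne J_l'}(J_l\vee J_l')/K_J$. If $J_l<J_l'$, use the space
$\cW_1$ in coordinate $l$. Integrating out the other coordinates is an $L^2$ contraction that fixes
$\cW_1$ and maps $S_J$ into the univariate splines with $J_l$ cells. So Lemma~\ref{lem:gram} gives
$\|\Pi_J-\Pi_{J'}\|_F^2\gtrsim J_l'$. The case $J_l>J_l'$ is symmetric, and \eqref{rep2} follows.

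In case (c), let $\widetilde h_{k,x}=\mathcal D_k(x-\cdot)/f(x)$, where $\mathcal D_k$ is the product
Dirichlet kernel. On $[-1/2,1/2]^d$ it satisfies $\|\mathcal D_k\|_\infty=K_k$,
$\|\mathcal D_k\|_{L^1}\lesssim\log^dn$ and $\int\mathcal D_k(t)^2\|t\|^2dt\lesssim n^{-\delta}K_k$. Moreover,
\[
\langle\widetilde h_{k,x},u\rangle_f-u(x)=\int\mathcal D_k(x-y)\Big(\frac{f(y)}{f(x)}-1\Big)u(y)\,dy .
\]
The Lipschitz condition, the Cauchy--Schwarz inequality and \eqref{gram} give the first bound in
\eqref{rep1}. The second follows from the scalar case of (F4) on a grid of $n^C$ values of $x$, since
$\mathcal D_k$ is $O(n^2)$-Lipschitz. Let $N$ be the number of frequencies that belong to exactly one
of $S_J$ and $S_{J'}$. Each of the two set differences is a union of at most $d$ rectangular slabs,
and multiplying $J$ and $J'$ by $\ell_n$ multiplies the size of each slab by at most $\ell_n^d$. So
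$\|\mathcal D_k-\mathcal D_{k'}\|_{L^2}^2\le d\ell_n^dN$, while $K_k\asymp\ell_n^dK_J$.
Lemma~\ref{lem:gram}, applied to the span of each set difference, gives
$\|\Pi_J-\Pi_{J'}\|_F^2\gtrsim N$. This proves \eqref{rep2}. \qed

\subsubsection{Proof of Proposition~\ref{prop:vfold}}

The proofs of the two theorems use the criterion only through Lemma~\ref{lem:cv}, so we verify its
properties (i)--(iii). Work on the event that \eqref{gram} holds, up to a constant, on each fold, and
drop the index $m$. Write $\Pi=QQ'$ with $Q'Q=I$. Let $Q_v$ contain the rows of $Q$ in fold $v$. In
spectral norm, $G_v=Q_v'Q_v=I/V+O(n^{-\delta/3})$. The criterion is $\|(I-\mathsf L)Y\|^2$, where
$\mathsf L$ has blocks
\[
\mathsf L_{vv}=0,\qquad \mathsf L_{vu}=Q_v(I-G_v)^{-1}Q_u'\quad(u\ne v).
\]
Since $\mathsf LQ=Q$, we have $(I-\mathsf L)g=(I-\mathsf L)r$. Put
$\widetilde A=\mathsf L+\mathsf L'-\mathsf L'\mathsf L$, and take
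\[
A=\widetilde A-\diag\widetilde A,\qquad b=-2(I-\mathsf L)'(I-\mathsf L)r,\qquad
\mu=\|(I-\mathsf L)r\|^2+E\|\mathsf L\eps\|^2 .
\]
Then $\omega=-\sum_i\widetilde A_{ii}(\eps_i^2-\sigma_i^2)$. With $\vartheta=V/(V-1)$, block multiplication
gives
\[
\widetilde A_{uv}=Q_u\{\Theta_{uv}I+O(n^{-\delta/3})\}Q_v',\qquad
\Theta_{uu}=-\vartheta,\quad\Theta_{uv}=\vartheta^2\ \ (u\ne v).
\]
So $\|\widetilde A\|\lesssim1$, $\|\widetilde A_{i\cdot}\|^2\lesssim K/n$ and
$|\widetilde A_{ii}|\lesssim K/n$. These give the bounds on $A$ and $\omega$. Up to a Frobenius error of
$O(n^{-\delta/3}\sqrt K)$, $A$ is obtained by multiplying the blocks of $\Pi$ by numbers
$\Theta_{uv}$ that do not depend on $m$ and have modulus at least one. This gives (iii).

By \eqref{demko}, applied to the folds and their complements, the rows and columns of $\mathsf L$ have
bounded $\ell_1$ norms. This gives both bounds on $b$. Finally, $Q'r=0$ implies
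$r'\mathsf Lr=-\sum_v(Q_v'r_v)'(I-G_v)^{-1}(Q_v'r_v)\le0$, where $r_v$ is the part of $r$ in fold $v$.
Hence $\|(I-\mathsf L)r\|\asymp\|r\|$. Also $E\|\mathsf L\eps\|^2\asymp\|\mathsf L\|_F^2\asymp K$, so
$\mu\asymp\|r\|^2+K$. \qed

\subsubsection{Proof of Theorem~\ref{thm:adapt}}

Choose $0<\delta<\min\{\delta_1,\ d/(2s_0+d),\ \underline s/(2\underline s+d)\}$. Then
Propositions~\ref{prop:bases}(a) and~\ref{prop:vfold} apply. By \eqref{demko}, every spline
specification satisfies
\begin{equation}\label{bias}
\sup_x|g(k,x)-g_0(x)|\lesssim\inf_{u\in S_k}\|g_0-u\|_\infty .
\end{equation}
Let $g_0\in\Sigma(s)$, and let $u_J$ be a best uniform approximation to $g_0$ from $S_J$. By
\eqref{selfsim}, the span of $g_0-u_J$ can be added to the spaces in Lemma~\ref{lem:gram} and used as
$\cW$. That lemma and \eqref{bias} give, w.o.p.\ and for all candidates,
\[
\|r_J\|^2\asymp nJ^{-2s},\qquad\|r_J\|_\infty\lesssim J^{-s},\qquad R_J\asymp J^d+nJ^{-2s}.
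\]
The candidate set contains $\lceil n^{1/(2s+d)}\rceil$, so Lemma~\ref{lem:cv} yields
$\widehat J\asymp n^{1/(2s+d)}$ w.o.p. Then $B_2(\widehat J)$ and $B_\infty(\widehat J)$ are bounded, and
\eqref{good} holds. Hence $\gamma_n\lesssim n^{-c}$, w.o.p.\ in $X$.

In (i) and (ii), \eqref{lev} and \eqref{bias} give $\sup|\nu(k,x)|\lesssim\ell_n^{-s-d/2}$ over the
reported specifications. This is $o(1)$ in (i) and $o(1/\sqrt{\log n})$ in (ii), uniformly in
$s\ge\underline s$. Coverage follows from Theorems~\ref{thm:point} and~\ref{thm:unif} after averaging
over $X$. The widths follow from $\se(k,x)\asymp\sqrt{K_k/n}$ and
$\widehat c_{1-\alpha}\lesssim\sqrt{\log n}$. The latter bound holds by \eqref{quant} and
$ET_m(Z)\lesssim\sqrt{\log n}$.

In (iii), splines of orders $s_0$ and $s_0+1$ approximate $g_0$ uniformly at rates $J^{-s_0}$ and
$J^{-s'}$ (Schumaker (2007, Chapter 12)). For the lower bound in \eqref{selfsim}, fix all coordinates
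except the $l$th and consider a cell with midpoint $t$. By Taylor's theorem, the squared $L^2$
distance on that cell between $g_0$ and the polynomials of degree less than $s_0$ is at least
\[
cJ^{-2s_0-1}\{\partial_l^{s_0}g_0(t)\}^2-CJ^{-2s'-1}.
\]
Summing over cells and integrating over the other coordinates gives
$\inf_{u\in S_J}\|g_0-u\|_{L^2}\gtrsim J^{-s_0}$ for all $J\ge J_0$, where $J_0$ is a constant integer.
Since $S_J\subset S_{JJ_0}$, this holds for all $J$. Thus $g_0\in\Sigma(s_0)$ for a larger $L$, and
$\widehat J\asymp n^{1/(2s_0+d)}$ w.o.p. By \eqref{bias}, the reported specification has
$\sup_x|\nu|\lesssim\widehat J^{-(s'-s_0)}\lesssim n^{-c}$. The coverage errors are therefore $O(n^{-c})$,
by Step 5 of the proof of Theorems~\ref{thm:point} and~\ref{thm:unif}, and the widths follow as
before. \qed

\end{document}
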